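# Boundary-connectivity: an exact criterion and the optimal lattice adjacency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved the boundary-connectivity lemmas of Kesten and Deuschel–Pisztora for pairs of graphs $G\subseteq G^+$ that satisfy a cycle-space hypothesis. We give a necessary and sufficient condition for each of his conclusions, for every pair of graphs. For finite subsets of $\mathbb Z^d$ we deduce both lemmas with a $*$-adjacency of degree $4d$. This is optimal among translation-invariant adjacencies containing the lattice edges. We also obtain an exact formula for the Babson–Benjamini cutset constant, and Cayley graphs that satisfy all of Timár's conclusions although cycles of bounded length do not generate their cycle space over any ring.

## 1. Known results and new results

Throughout, $G$ is a connected graph on a vertex set $V$, and $G^+$ is a graph on $V$ containing $G$. A set is *$H$-connected* if it induces a connected subgraph of $H$. For nonempty $C\subseteq V$ and a component $D$ of $G-C$, put

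$$\partial_DC=\{v\in D: v\text{ has a }G\text{-neighbour in }C\},$$
$$\partial^+_DC=\{v\in D: v\text{ has a }G^+\text{-neighbour in }C\}.$$

These are the boundaries of $C$ visible from $D$. We consider three properties, each quantified over all $C$ and $D$.

- **(B)** If $C$ is $G$-connected, then $\partial_DC$ is $G^+$-connected.
- **(DP)** If $C$ is $G^+$-connected, then $\partial_DC$ is $G^+$-connected.
- **(K)** If $C$ is $G^+$-connected, then $\partial^+_DC$ is $G$-connected.

In the *finite version* of a property, $G^+$ is locally finite and only finite sets $C$ are considered.

### 1.1 Previous work

**General graphs.** A cycle is *chordal* if its vertices are pairwise adjacent in $G^+$. Timár [15, Lemma 2, Theorems 3 and 4] used two hypotheses.

- **(T1)** Chordal cycles of $G$ generate the cycle space of $G$ over $\mathbb F_2$.
- **(T2)** Each edge $e$ of $G^+$ lies on a chordal cycle whose other edges belong to $G$.

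He proved that (T1) implies (B), and that (T1) and (T2) together imply (DP) and (K).

Drewitz, Prévost and Rodriguez [6, §3] proved the finite version of (B) for the Cartesian product of any two infinite, connected, locally finite graphs. There $G^+$ allows one step in each factor.

**The lattice.** For $G=\mathbb Z^d$, the results get stronger as the adjacency used for the boundary gets sparser.

| Source | Degree of $G^+$ | $d=3$ |
|---|---|---|
| Kesten [10]; Deuschel–Pisztora [5] | $3^d-1$ | 26 |
| Gielis–Grimmett [8]; Timár [15] | $2d^2$ | 18 |
| [6] applied to $\mathbb Z\times\mathbb Z^{d-1}$, for (B) | $6d-4$ | 14 |
| **Theorem 2 below** | $4d$, **optimal** | **12** |

The 14-neighbour adjacency also occurs in digital surface tracking [9].

**Cutset constants.** Let $G$ be locally finite, and let $G^k$ join distinct vertices at distance at most $k$. Following [11], let $\mathbf C(G)$ be the least $k\ge1$ such that every minimal vertex cutset between two vertices is $G^k$-connected, or $\infty$ if there is none. Define $\mathbf C^\star(G)$ in the same way using only finite cutsets.

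Both constants are finite when cycles of bounded length generate the cycle space, by Babson–Benjamini [1] and Timár [14]. Their behaviour under quasi-isometries is treated by Martineau and Panagiotis [11]; see also [14] and [4]. The paper [11] also shows that $\mathbf C^\star$ is locally bounded on transitive graphs of superlinear polynomial growth.

### 1.2 New results

For $n\ge3$, a *circle map* is a map $f:V\to\mathbb Z/n$ whose values at $G$-adjacent vertices differ by $0$ or $\pm1$. Write $df(u,v)\in\{-1,0,1\}$ for the difference $f(v)-f(u)$. The map is *finitary* if $df\ne0$ on only finitely many edges. A *lift* of $f$ is a map $h:V\to\mathbb Z$ with $h\equiv f\pmod n$ and $|h(u)-h(v)|\le1$ on the edges of $G$.

An *admissible colouring* is a circle map to $\mathbb Z/4$ such that no edge of $G^+$ joins colours 1 and 3. Consider the following conditions.

- **(W)** Every admissible colouring has a lift.
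- **(W⁺)** Every admissible colouring has a lift that takes equal values at any two $G^+$-adjacent vertices of colour 0.
- **(L)** For each vertex $v$, its closed $G^+$-neighbourhood $N^+[v]$ is $G$-connected.

In the finite versions of (W) and (W⁺), only finitary colourings are considered.

**Theorem 1 (exact criterion).** *For every pair $G\subseteq G^+$,*

$$\text{(B)}\iff\text{(W)},\qquad \text{(DP)}\iff\text{(W}^+\text{)},\qquad \text{(K)}\iff\text{(W) and (L)}.$$

*Moreover, (K) implies (DP), and under (L) the properties (B), (DP) and (K) are equivalent. All of this also holds for the finite versions.*

Timár's theorems follow at once (Corollary 8). Theorem 1 is a two-graph analogue of the Borsuk–Eilenberg characterisation of unicoherent spaces by maps to the circle [7]. The use of first cohomology to study cutsets goes back to [1].

Now let $\Sigma=-\Sigma$ be a set of vectors of the form $\pm e_i\pm e_j$ with $i\neq j$. Let $G_\Sigma$ be $\mathbb Z^d$ with the additional edges $\{x,x+\sigma\}$, $\sigma\in\Sigma$. Call a pair $\{i,j\}$ *braced* if $\Sigma$ contains $e_i+e_j$ or $e_i-e_j$, and *doubly braced* if it contains both.

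**Theorem 2 (the lattice).** *Let $d\ge2$ and $G=\mathbb Z^d$.*

*(a) Suppose that the braced pairs form a connected graph on $\{1,\dots,d\}$ and that some pair is doubly braced. Then the finite versions of (B), (DP) and (K) hold with $G^+=G_\Sigma$. In particular they hold for*

$$\Sigma=\pm\{e_1+e_2,\ e_1-e_2,\ e_1-e_3,\ \dots,\ e_1-e_d\},$$

*for which $G_\Sigma$ has degree $4d$.*

*(b) If any one of these three finite versions holds for a graph $G^+\supseteq\mathbb Z^d$, then $G^+$ has a vertex of degree at least $4d-1$. If $G^+$ is translation-invariant, its degree is at least $4d$.*

*(c) For $d\le3$, the hypothesis in (a) is also necessary.*

Let $w(G)$ be the supremum of those $n\geq 3$ for which some circle map to $\mathbb Z/n$ has no lift, with $w(G)=2$ if there is no such $n$. Define $w^\star(G)$ in the same way using finitary maps.

**Theorem 3 (cutset constants).** *Every connected locally finite graph satisfies*

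$$\mathbf C(G)=\lfloor w(G)/2\rfloor,\qquad \mathbf C^\star(G)=\lfloor w^\star(G)/2\rfloor .$$

*The pair $(G,G^k)$ satisfies (B), (DP) and (K) exactly when $k\ge\mathbf C(G)$. It satisfies their finite versions exactly when $k\ge\mathbf C^\star(G)$.*

Cayley graphs are always taken with respect to finite generating sets.

**Theorem 4 (beyond cycle-space hypotheses).**

*(a) There is a finitely generated solvable group of derived length 3 such that each of its Cayley graphs $G$ has the following two properties.*

- *$\mathbf C(G)<\infty$. Thus, for $G^+=G^k$ with $k$ large, (B), (DP) and (K) hold for all $C$, finite or infinite.*
- *Cycles of bounded length do not generate the cycle space of $G$ over any nonzero commutative unital ring. Thus (T1) fails for every $G^+$ of bounded degree.*

*(b) Derived length 3 is the least possible: a Cayley graph of a metabelian group has $\mathbf C(G)<\infty$ if and only if the group is finitely presented.*

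**Theorem 5 (extensions).** *Suppose that a finitely generated group $\Gamma$ has a finite-index subgroup $\Gamma_0$ with an infinite, finitely generated normal subgroup $N$ of infinite index. Then every Cayley graph $G$ of $\Gamma$ has $\mathbf C^\star(G)<\infty$.*

For groups, Theorem 5 extends the finiteness of $\mathbf C^\star$ given by [6] from direct products to extensions. It assumes no finite presentability.

## 2. Proof of Theorem 1

We use two elementary facts about a circle map $f$ to $\mathbb Z/n$.

- It has a lift if and only if $df$ sums to zero along every closed walk.
- For any fixed $a\in\mathbb Z/n$, this sum equals $n$ times the net number of steps from value $a$ to value $a+1$.

The first lemma lets us prove the finite versions at the same time as the unrestricted ones.

**Lemma 6.** *Let $H\in\{G,G^+\}$. Let $C$ be $H$-connected, with finitely many $G$-edges leaving it, and let $D$ be a component of $G-C$. Then there is a finite $H$-connected $C'\subseteq C$ such that $D$ is a component of $G-C'$ and*

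$$\partial_DC'=\partial_DC\subseteq\partial^+_DC'\subseteq\partial^+_DC.$$

*Proof.* Take the finitely many vertices of $C$ that have a $G$-neighbour outside $C$, and join them by finitely many $H$-paths in $C$. The resulting set $C'$ contains every $G$-neighbour of $D$ outside $D$. All the assertions follow. ∎

**Lemma 7.** *Let $f$ be an admissible colouring, let $a\in\mathbb Z/4$, and let $\mathcal P$ be a partition of $f^{-1}(a)$. Suppose that $\partial_DC$ is monochromatic for every $C\in\mathcal P$ and every component $D$ of $G-C$. Then $f$ has a lift.*

*Proof.* Classify each $G$-edge between colours $a$ and $a+1$ by the pair $(C,D)$, where $C\in\mathcal P$ contains its end of colour $a$ and $D$ is the component of $G-C$ containing its other end.

If the class $(C,D)$ is nonempty, then all of $\partial_DC$ has colour $a+1$. The class therefore consists of all the $G$-edges leaving $D$. A closed walk enters and leaves $D$ equally often. Summing over the classes, its net number of steps from $a$ to $a+1$ is zero. ∎

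**(W) implies (B), and (W⁺) implies (DP).** Suppose that $S=\partial_DC$ splits into nonempty sets $S_1,S_3$ with no $G^+$-edge between them. Colour

$$V\setminus D\ \text{ by }0,\qquad S_1\ \text{ by }1,\qquad D\setminus S\ \text{ by }2,\qquad S_3\ \text{ by }3.$$

Every $G$-edge leaving $D$ joins $S$ to $C$, so this colouring is admissible. Every bichromatic $G$-edge meets $S$, so the colouring is finitary in the finite version.

Take a lift $h$. It is constant on $C$: this is automatic if $C$ is $G$-connected, and follows from (W⁺) if $C$ is $G^+$-connected. We may assume $h=0$ on $C$. Then $h=1$ on $S_1$ and $h=-1$ on $S_3$. A $G$-path in $D$ from $S_1$ to $S_3$ must contain a vertex with $h=0$. But no vertex of $D$ has colour 0, a contradiction.

**(B) implies (W).** Let $f$ be admissible and let $C$ be a $G$-component of $f^{-1}(0)$. Each $\partial_DC$ uses only colours 1 and 3. It is $G^+$-connected by (B), so it is monochromatic. Lemma 7 gives a lift. In the finite version, all $G$-edges leaving $C$ are bichromatic, so Lemma 6 lets us apply (B) to $C'$ instead.

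**(DP) implies (W⁺).** Since (DP) implies (B), an admissible colouring has a lift $h$. Suppose that $u,v$ are $G^+$-adjacent vertices of colour 0 with different heights. We may assume $h(u)=0$ and $h(v)\ge4$.

Let $C_-$ be the $G$-component of $u$ in $\{h\le0\}$, and let $C_+$ be the $G$-component of $v$ in $\{h\ge4\}$. Then $C=C_-\cup C_+$ is $G^+$-connected. The outside $G$-neighbours of $C_-$ have height 1, and those of $C_+$ have height 3.

The interior of a shortest $G$-path from $C_-$ to $C_+$ lies in one component $D$ of $G-C$. So $\partial_DC$ uses exactly the colours 1 and 3, contradicting (DP). In the finite version, apply Lemma 6 again.

**(W) and (L) imply (W⁺).** Let $h,u,v$ be as in the previous step. The set $N^+[u]$ is $G$-connected and contains $u$ and $v$, so it contains a vertex $y$ of height 3. Likewise $N^+[y]$ contains $u$ and $y$, so it contains a vertex $z$ of height 1. The $G^+$-edge $yz$ contradicts admissibility.

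**(W) and (L) imply (K).** Let $C$ be $G^+$-connected. Suppose that $S=\partial^+_DC$ splits into nonempty sets $S_0,S_2$ with no $G$-edge between them. Colour

$$S_0\ \text{ by }0,\qquad V\setminus D\ \text{ by }1,\qquad S_2\ \text{ by }2,\qquad D\setminus S\ \text{ by }3.$$

If $v\in D$ has a $G^+$-neighbour outside $D$, then the $G$-connected set $N^+[v]$ meets $C$, so $v\in S$. Hence the colouring is admissible. As before, it is finitary in the finite version.

Take a lift $h$. For $c\in C$, the set $N^+[c]$ is $G$-connected and avoids colour 3. Therefore $|h-h(c)|\le1$ on $N^+[c]$. It follows that $h$ is constant on $C$, say equal to 1, and that $h=0$ on $S_0$ and $h=2$ on $S_2$. A $G$-path in $D$ from $S_0$ to $S_2$ then contains a vertex of colour 1, a contradiction.

**(K) implies (L).** Take $C=\{v\}$. For each component $D$ of $G-v$, the set $N^+[v]\cap D$ is $G$-connected and contains a $G$-neighbour of $v$. So $N^+[v]$ is $G$-connected.

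**(K) implies (W).** Let $f$ be admissible and let $C$ be a $G^+$-component of $f^{-1}(1)$. Each $\partial^+_DC$ uses only colours 0 and 2. It is $G$-connected by (K), so it is monochromatic, and so is its subset $\partial_DC$. Lemma 7 gives a lift. In the finite version, use the set $\partial^+_DC'$ from Lemma 6.

This proves Theorem 1. ∎

**Corollary 8.** *Let $Z_1$ be the group of integral 1-cycles of $G$. Suppose that no nonzero homomorphism $Z_1\to\mathbb Z$ vanishes on all chordal cycles. This holds, in particular, if chordal cycles span the cycle space over some field. Then (B) holds. If also (L) holds, then so do (DP) and (K).*

*Proof.* For an admissible colouring $f$, summing $df$ defines a homomorphism $Z_1\to\mathbb Z$. A chordal cycle omits colour 1 or colour 3, so the homomorphism vanishes on it. Hence the homomorphism is zero, and (W) holds.

For the assertion about fields, a nonzero homomorphism can be divided by an integer to make it surjective. It then induces a nonzero functional on $Z_1\otimes\mathbb F$, which is the cycle space over $\mathbb F$. ∎

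Since (T2) implies (L), this contains Timár's three results.

## 3. Proof of Theorem 2

### Part (a)

Condition (L) holds because $v\pm e_i\pm e_j$ is a lattice neighbour of a lattice neighbour of $v$. By Theorem 1, it remains to lift a finitary admissible colouring $f$.

Call a unit square a *vortex* if the sum of $df$ around it is nonzero. Its corners then have the four colours in cyclic order, so colours 1 and 3 lie on a diagonal. Call $\{i,j\}$ *flat* if no unit square parallel to $e_i,e_j$ is a vortex.

A doubly braced pair is flat. Unit squares generate the integral cycles of $\mathbb Z^d$, so it suffices to prove that every pair is flat. In the next two steps, $i,j,k$ are distinct.

**Step 1. If $\{i,j\}$ and $\{i,k\}$ are flat, then so is $\{j,k\}$.**

The sums of $df$ around the six oriented faces of a unit cube add up to zero. So the sum around a square parallel to $e_j,e_k$ is unchanged by translation by $e_i$. It vanishes for distant translates, because $f$ is finitary.

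**Step 2. If $\{i,j\}$ is flat and braced, and $\{i,k\}$ is braced, then $\{i,k\}$ is flat.**

Suppose that the square with corners $z,\ z+e_i,\ z+e_i+e_k,\ z+e_k$ is a vortex. Let $P=z+\mathbb Ze_i+\mathbb Ze_j$. Since $\{i,j\}$ is flat, the maps $x\mapsto f(x)$ and $x\mapsto f(x+e_k)$ on $P$ have lifts $h_0$ and $h_1$. Define integers $m(x)$ by

$$h_1(x)-h_0(x)=4m(x)+df(x,x+e_k).$$

For adjacent $x,y\in P$, the sum of $df$ around $x,\ y,\ y+e_k,\ x+e_k$ is $4(m(x)-m(y))$. So $m$ is not constant. After adding a multiple of 4 to $h_1$, we may assume that $A=\{m\le0\}$ and $B=\{m\ge1\}$ are both nonempty.

Let $F$ be the set of lattice edges of $P$ between $A$ and $B$, directed from $A$ to $B$. We have $h_1-h_0\le1$ on $A$ and $h_1-h_0\ge3$ on $B$. Each of $h_0,h_1$ changes by at most 1 along an edge. So for each $(x,x')\in F$ there is an integer $a$, its *phase*, with

$$h_0(x)=a,\qquad h_0(x')=a-1,\qquad h_1(x)=a+1,\qquad h_1(x')=a+2.\tag{1}$$

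In particular $df\ne0$ on $F$. Thus $F$ is finite and nonempty.

*Claim 1. The phases of the edges of $F$ with direction $e_i$ all have one parity. Those with direction $-e_i$ have the other parity.*

Choose $\eta=\pm1$ with $e_k+\eta e_i\in\Sigma$.

- If $x'-x=\eta e_i$, then $x$ and $x'+e_k$ are $G^+$-adjacent. Their colours are $a$ and $a+2$ modulo 4, so $a$ is even.
- If $x'-x=-\eta e_i$, then $x'$ and $x+e_k$ are $G^+$-adjacent. Their colours are $a-1$ and $a+1$ modulo 4, so $a$ is odd.

*Claim 2. Two edges of $F$ on the same unit square of $P$ have the same phase.*

If they share a vertex, this follows from (1). If they are opposite sides with opposite directions, then all four sides belong to $F$, and the first case applies twice.

In the remaining case the edges are $(x,x')$ and $(y,y')$, with

$$x'-x=y'-y=p,\qquad y-x=q$$

for perpendicular unit vectors $p,q$. Their phases $h_0(x),h_0(y)$ differ by at most 1. Suppose that they are $a$ and $a+1$, respectively. Claim 1 forces $p=\pm e_j$ and $q=\pm e_i$. By (1), the heights are as follows.

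| | $x$ | $x'$ | $y$ | $y'$ |
|---|---|---|---|---|
| $h_0$ | $a$ | $a-1$ | $a+1$ | $a$ |
| $h_1$ | $a+1$ | $a+2$ | $a+2$ | $a+3$ |

- If $a$ is odd, each of the pairs $(x,\ y+e_k)$ and $(y',\ x'+e_k)$ has colours $\{1,3\}$. Their differences are $e_k+q$ and $e_k-q$. One of these lies in $\Sigma$, since $\{i,k\}$ is braced.
- If $a$ is even, each of the pairs $(x',\ y)$ and $(x+e_k,\ y'+e_k)$ has colours $\{1,3\}$. Their differences are $q-p$ and $q+p$. One of these lies in $\Sigma$, since $\{i,j\}$ is braced.

Both cases contradict admissibility. This proves Claim 2.

Now rotate each edge of $F$ by a positive quarter turn about its midpoint. This gives a finite nonempty directed subgraph of the dual lattice of $P$, in which no edge occurs in both directions. Each dual vertex has equal in-degree and out-degree, because a walk around a square passes from $A$ to $B$ as often as from $B$ to $A$.

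So there is a directed dual cycle, and by Claim 2 the phase is constant along it. The cycle is not contained in a line, so it has steps in both directions $e_j$ and $-e_j$. These come from edges of $F$ in both directions $e_i$ and $-e_i$. This contradicts Claim 1 and completes Step 2.

Starting from the doubly braced pair, Step 2 and connectivity show that all braced pairs are flat. Step 1, applied along paths of braced pairs, shows that all pairs are flat. This proves (a).

### Part (b)

By Theorem 1, each of the three properties implies (B). Applied to $C=\{v\}$, property (B) says that the $2d$ points $v\pm e_i$ span at least $2d-1$ edges of $G^+$. None of these is a lattice edge.

Suppose that $G^+$ is translation-invariant. A pair $\pm\sigma$ of edge vectors accounts for at most two of these edges. So there are at least $d$ such pairs besides the pairs $\pm e_i$, and the degree is at least $4d$.

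In general, an edge is counted for at most two vertices $v$. Letting $v$ range over a box of side $n$, we find at least $(2d-1)n^d/2$ non-lattice edges within a box of side $n+2$. For large $n$, some vertex meets at least $2d-1$ of them, and so has degree at least $4d-1$.

### Part (c)

If the braced pairs form a disconnected graph, (B) fails for $C=\{0\}$.

Suppose that $d\le3$ and no pair is doubly braced. After reflecting some coordinates, we are in one of two cases.

- All vectors of $\Sigma$ have the form $e_i-e_j$. Then no $G^+$-edge joins $\{e_1,\dots,e_d\}$ to $\{-e_1,\dots,-e_d\}$, so (B) fails for $C=\{0\}$.
- We have $d=3$, and all vectors of $\Sigma$ have the form $\pm(e_i+e_j)$. Then $(1,1,1)$ is $G^+$-isolated in the exterior boundary of $\{x:\|x\|_1\le2\}$. ∎

**Remark.** Finiteness of $C$ is essential in (a). If $e_i-e_j\notin\Sigma$, the half-space $\{x_i+x_j<0\}$ has a $G_\Sigma$-disconnected boundary, because every edge within that boundary preserves $x_i$. By reflection, the same applies to $e_i+e_j$. So among the graphs $G_\Sigma$, only Timár's graph of degree $2d^2$ satisfies (T1).

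We do not classify all the sets $\Sigma$ that work for finite $C$ when $d\ge4$.

## 4. Proof of Theorem 3

**Lemma 9.** *Property (B) holds if and only if every minimal vertex cutset of $G$ between two vertices is $G^+$-connected. Its finite version holds if and only if this is true of every finite such cutset.*

*Proof.* Let $\Pi$ be a minimal cutset between $u$ and $v$, other than $\{u\}$ and $\{v\}$. Let $C$ be the component of $u$ in $G-\Pi$, and let $D$ be the component of $v$ in $G-C$. By minimality, $\Pi=\partial_DC$. So (B) implies that $\Pi$ is $G^+$-connected. For finite $\Pi$, use Lemma 6.

Conversely, let $C$ be $G$-connected. Suppose that $S=\partial_DC$ splits into two nonempty parts with no $G^+$-edge between them. A shortest $G$-path in $D$ between the parts has nonempty interior. This interior lies in some $G$-component $X$ of $D\setminus S$.

Let $\Pi$ be the set of $G$-neighbours of $X$ outside $X$. It is contained in $S$ and meets both parts, so it is not $G^+$-connected. Each vertex of $\Pi$ has neighbours in both $X$ and $C$. Hence $\Pi$ is a minimal cutset between a vertex of $X$ and a vertex of $C$. In the finite version, $\Pi$ is finite. ∎

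The pair $(G,G^k)$ satisfies (L), since balls are connected. By Lemma 9 and Theorem 1, it suffices to prove the following statement and its finitary version.

> For $k\ge1$, (W) fails for $(G,G^k)$ if and only if, for some $n\ge2k+2$, some circle map to $\mathbb Z/n$ has no lift.

Given such a map $g$, give a vertex

- colour 1 if $g=0$;
- colour 2 if $g\in\{1,\dots,k\}$;
- colour 3 if $g=k+1$;
- colour 0 otherwise.

Colours 1 and 3 are at distance at least $k+1$, and no edge of $G$ joins colours 0 and 2. So the colouring is admissible. Its steps from colour 1 to colour 2 are exactly the steps of $g$ from 0 to 1, so it has no lift. It is finitary if $g$ is.

Conversely, let $f$ be an admissible colouring with no lift. Put

$$\rho(v)=\min\{\operatorname{dist}(v,f^{-1}(1)),\,k+1\}.$$

Define $g:V\to\mathbb Z/(2k+2)$ to be $-\rho$ on colour 0 and $\rho$ elsewhere. We have $\rho=0$ on colour 1 and $\rho=k+1$ on colour 3, so on these colours the two signs give the same value. Since no edge of $G$ joins colours 0 and 2, $g$ is a circle map.

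The steps of $g$ from 0 to 1 are exactly the steps of $f$ from 1 to 2, so $g$ has no lift. Every edge with $dg\ne0$ is within distance $k+1$ of an edge with $df\ne0$. So $g$ is finitary if $f$ is. ∎

## 5. Cayley graphs

### Proof of Theorem 4(a)

Let $R=\mathbb Z[x,x^{-1},(1+x)^{-1}]$. Let $E$ be Abels' group of invertible upper triangular $4\times4$ matrices over $R$ whose first and last diagonal entries are 1.

We use the known theorem that **$E$ is finitely presented**. See Santos Rego [12, Theorem 1.2 and the example in §1.2], who credits earlier work of Remeslennikov and Strebel.

Write $e_{ij}(r)$ for the elementary matrices, and let $Z=\{e_{14}(r):r\in R\}$. This is a central subgroup of $E$. It is free abelian of infinite rank: by partial fractions, $R$ has the basis consisting of $x^m$ for $m\in\mathbb Z$ and $(1+x)^{-m}$ for $m\ge1$. Moreover,

$$e_{14}(r)^{m^2}=[\,e_{12}(r)^m,\ e_{24}(1)^m\,].\tag{2}$$

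Put $\Gamma=E/Z$. Its unitriangular subgroup is nilpotent of class 2 and has abelian quotient, so $\Gamma$ has derived length at most 3. Part (b) and what follows show that the length is exactly 3.

Fix a Cayley graph $G$ of $\Gamma$, and lift its generators to a finite set $S\subset E$. Since $\langle S\rangle Z=E$ and $Z$ is central, $\langle S\rangle$ contains $[E,E]$. By (2) it contains $Z$, so $S$ generates $E$. Let $t_0\ge2$ bound the relator lengths in a finite presentation of $E$ on $S$.

**The constant $\mathbf C(G)$ is finite.** Let $g:\Gamma\to\mathbb Z/n$ be a circle map with $n>t_0$. The sum of $dg$ around a relator loop is a multiple of $n$ of absolute value at most $t_0$, so it is zero.

We can therefore define $H:E\to\mathbb Z$ by summing $dg$ along the walk from $1$ that reads any word for the given element. We have $|H(a)|\le|a|_S$. A word for an element of $Z$ gives a closed walk in $G$, so $H$ restricts to a homomorphism on $Z$.

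For fixed $z\in Z$, equation (2) gives

$$m^2|H(z)|=|H(z^{m^2})|=O(m).$$

Hence $H(z)=0$. Every closed walk at $1$ reads a word for an element of $Z$, so $g$ has a lift. Thus $w(G)\le t_0$, and Theorem 3 applies.

**Short cycles do not generate.** Fix $t\ge2$. Only finitely many elements of $Z$ have $S$-length at most $t$. Choose a surjective homomorphism $\lambda:Z\to\mathbb Z$ that vanishes on all of them. Choose also a set-theoretic section $\tau:\Gamma\to E$.

For an edge from $u$ to $v$ labelled by $s\in S^{\pm1}$, put

$$\omega(u,v)=\lambda\big(\tau(u)\,s\,\tau(v)^{-1}\big).$$

This does not depend on the choice of label, because $t\ge2$. Also $\omega(v,u)=-\omega(u,v)$.

The sum of $\omega$ along a closed walk reading a word for $z\in Z$ is $\lambda(z)$. So this sum is 0 on all cycles of length at most $t$, and it is 1 on some closed walk. These cycles therefore do not generate the cycle space over any nonzero commutative unital ring.

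Finally, if $G^+$ has bounded degree, chordal cycles have bounded length. So (T1) fails. ∎

### Proof of Theorem 4(b)

Finitely presented groups have $\mathbf C(G)<\infty$ by [1, 14]. For the converse we adapt the splitting argument of Bieri and Strebel. We use their theorem [3] in its Cayley-graph form [2, 13]:

> If a finitely generated metabelian group $\Gamma$ is not finitely presented, there is a nonzero homomorphism $\chi:\Gamma\to\mathbb R$ such that both $\{\chi\ge0\}$ and $\{\chi\le0\}$ induce disconnected subgraphs of the Cayley graph.

Scale $\chi$ so that $|\chi|\le1$ on the generators. Take any $r\in\chi(\Gamma)$ with $r\ge1$. The sets $U=\{\chi\ge-r\}$ and $U'=\{\chi\le r\}$ are translates of the two sets above, so both are disconnected.

Form a bipartite multigraph $T$. Its vertices are the components of $U$ and of $U'$. Its edges are the components of the slab $U\cap U'$, each joining the two components that contain it. Every edge of $G$ lies in $U$ or in $U'$, so $T$ is connected.

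The abelian group $A=[\Gamma,\Gamma]$ acts on $T$ by left multiplication. It is transitive on edges. To see this, take $x,y$ in the slab and reorder a word for $x^{-1}y$ as follows. Use the letters with $\chi=0$ first. While letters of both signs remain, use a negative letter if the current value of $\chi$ is nonnegative, and a positive letter otherwise. Then use the remaining letters, along which $\chi$ is monotone. The resulting walk from $x$ stays in the slab and ends in $Ay$.

Each side of $T$ has at least two vertices. By connectivity and edge-transitivity, every vertex has degree at least 2. Fix an edge $C$ of $T$, with ends $u\subseteq U$ and $u'\subseteq U'$. There are $a,b\in A$ with

$$au=u,\quad aC\ne C,\qquad bu'=u',\quad bC\ne C.$$

Since $ab=ba$, the edges $C,aC,abC,bC$ form a closed walk without backtracking. So $T$ has a cycle, and by edge-transitivity $C$ lies on a cycle.

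Let $C_1,C_2$ be the other edges of this cycle at $u,u'$, respectively; they may coincide. The remaining vertices of the cycle are connected sets disjoint from $C$. Hence $C_1$ and $C_2$ lie in one component $D$ of $G-C$.

The set $\partial_DC$ misses the slab, because $C$ is a component of the slab. A shortest path in $u$ from $C_1$ to $C$ gives a point of $\partial_DC$ with $\chi>r$. A shortest path in $u'$ from $C_2$ to $C$ gives one with $\chi<-r$.

So (B) fails for $(G,G^k)$ whenever $k\le2r$. Since $r$ can be arbitrarily large, $\mathbf C(G)=\infty$. ∎

### Proof of Theorem 5

We push closed walks to infinity, as in the classical proof that such groups have one end.

Let $F$ be the free group on the generators of $\Gamma$, and let $F_0$ be the preimage of $\Gamma_0$. It has finite index in $F$, so it has a finite symmetric generating set $\mathcal B$. Choose a finite symmetric set $\mathcal A\subset F$ whose image generates $N$.

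For each $a\in\mathcal A$ and $b\in\mathcal B$, choose $a_b\in\langle\mathcal A\rangle$ with the same image in $\Gamma$ as $b^{-1}ab$. Let $t\ge2$ bound the lengths of the finitely many words $ab\,a_b^{-1}b^{-1}$.

Let $g:\Gamma\to\mathbb Z/n$ be a finitary circle map with $n>t$. For $x\in\Gamma$ and $u\in F$, let $I(x,u)$ be the sum of $dg$ along the walk from $x$ reading $u$. Then

$$I(x,uv)=I(x,u)+I(xu,v).$$

Write $u\approx v$ if $u$ and $v$ have the same image in $\Gamma$ and $I(\cdot,u)=I(\cdot,v)$. This relation is compatible with multiplication. Since $n>t$, we have $ab\approx ba_b$. By induction, for each $u\in\langle\mathcal A\rangle$ and $r\in F_0$ there is $u'\in\langle\mathcal A\rangle$ with $ur\approx ru'$. In particular,

$$I(1,u)+I(u,r)=I(1,r)+I(r,u').\tag{3}$$

First let $u\in\langle\mathcal A\rangle$ be trivial in $\Gamma$. Then (3) gives $I(1,u)=I(r,u')$. The walk from $r$ that reads $u'$ as a product of elements of $\mathcal A$ stays within a fixed distance of the coset $rN$. Since $N$ has infinite index in $\Gamma_0$, we can choose $r$ so that this neighbourhood misses the finite support of $dg$. Hence $I(1,u)=0$. It follows that, for $u\in\langle\mathcal A\rangle$, the value $I(1,u)$ depends only on the image of $u$ in $\Gamma$.

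Now let $r\in F$ be trivial in $\Gamma$, so that $r\in F_0$. For any $u\in\langle\mathcal A\rangle$, the elements $u$ and $u'$ then have the same image. So (3) gives $I(1,r)=I(u,r)$. Since $N$ is infinite, we can choose $u$ so that the walk from $u$ reading $r$ misses the support of $dg$. Hence $I(1,r)=0$.

Thus $g$ has a lift, and $w^\star(G)\le t$. Theorem 3 completes the proof. ∎
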